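# Pairing Symmetry from the Nonlinear Magneto-Optical Response at a Cooper-Pair Transfer Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the nonlinear magneto-optical Kerr effect can determine the symmetry of a superconducting order parameter by a selection rule. In particular it separates $s_{x^2+y^2}$ from $d_{x^2-y^2}$ pairing, the case left open by Schmalian and Hübner. We use a resonance in which two photons move both electrons of a filled orbital into the condensate and create no quasiparticles. The emptied orbital is totally symmetric, so the transition carries the symmetry of one Cooper pair. For an in-plane field along [110], the resonant second harmonic is polarized perpendicular to the field for every $s$-wave state and parallel to it for $d_{x^2-y^2}$ pairing. A second measurement, with the field along [100], completes the identification of any one-dimensional representation of $C_{4v}$. The rule does not rely on mean-field theory, weak spin-orbit coupling or an expansion in the field. For a two-band model we obtain the resonance strength in closed form and prove that it is nonzero. The method also separates $s$- and $d$-wave states whose uniform optical responses agree to all orders within BCS theory.

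## I. INTRODUCTION

The decisive tests of pairing symmetry use Josephson junctions, which compare the order parameter along different crystal directions [1]. Such junctions are difficult to make for many materials, and this motivates probes without contacts. Resonant x-ray scattering has been proposed for this purpose, but it infers the sign of the gap from calculated coherence factors [2]. Two-electron photoemission addresses the condensate directly [3,4]. Its momentum-resolved pair peak measures the squared modulus of the pair amplitude.

Schmalian and Hübner proposed second harmonic generation (SHG) in a magnetic field as an optical alternative [5]. They found a Kerr signal from the interference of singlet and triplet pairing at a surface. Its line shape differs for several model gap functions, but it does not separate $s_{x^2+y^2}$ from $d_{x^2-y^2}$ pairing.

Second-order responses have since been studied for general superconductors without inversion symmetry [6], in magnetic fields [7], and under a supercurrent [8]. Optical selection rules are known that detect the inversion parity of the pairs [9], which is the same for $s$- and $d$-waves. Collective modes give further information [10]. Their Raman selection rules, recently classified for all point groups [11], fix the product of the representations of two pairing channels, and not either factor. To our knowledge, no optical selection rule has been given that fixes the representation of an even-parity condensate itself.

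Here we derive such a rule. We consider SHG in resonance with a state that has two holes in one filled orbital and one additional pair in the condensate. The emptied orbital has a symmetry that is known in advance. It plays the part of the conventional electrode in a Josephson test.

The ingredients have precedents. Two-hole bound states are familiar from Auger spectroscopy [12]. Pair transfer is the standard probe of pairing in nuclei [13], and optical conversion of pairs into molecules has been used in Fermi gases [14]. Interband two-photon transitions of Cooper pairs have been studied in semiconductor hybrids [15]. The closest mechanism is that of Recher, Nazarov and Kouwenhoven, who found that a Cooper pair passing through a quantum dot can emit one coherent photon or two photons [16]. The comparison of ground states differing by two electrons is a known way to define pairing symmetry [17]. Our contribution is the resulting SHG resonance, its polarization rule, and the calculation of its strength.

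## II. THEORY

We proceed in three steps. (i) We identify why the usual theory of the optical response cannot fix the pairing symmetry. (ii) We introduce the pair-transfer state and derive its selection rule. (iii) We calculate its contribution to the susceptibility.

We set $\hbar$ and the lattice constant to one. The surface normal is $z$, the field lies in the plane, and there are no vortices. The field enters through a Zeeman energy ${\bf h}$ and a vector potential along $\hat{\bf z}\times{\bf h}$. We use the gauge in which the order parameter has no phase gradient. Steps (ii) and (iii) are at zero temperature.

**(i) A limitation of BCS theory.** Consider

$$
H(t)=\sum_{\bf k}c^\dagger_{\bf k}\,\epsilon_{\bf k}(t)\,c_{\bf k}+H_{\rm pair}. \tag{1}
$$

Here $c_{\bf k}$ collects spin, orbital and layer components. The matrix $\epsilon_{\bf k}(t)$ contains spin-orbit coupling, the static field and, to all orders, light with zero in-plane wave vector. The term $H_{\rm pair}$ is either a mean-field term with gap matrix $\hat\Delta_{\bf k}$, or a reduced BCS interaction $V_{\bf kk'}$ that scatters pairs from $({\bf k}',-{\bf k}')$ to $({\bf k},-{\bf k})$. The second choice includes the uniform collective modes of the order parameter.

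Let $\zeta_{\bf k}=\zeta_{-{\bf k}}=\pm1$, and multiply $c^\dagger_{\bf k}$ by $i$ wherever $\zeta_{\bf k}=-1$. This unitary transformation preserves the first term of Eq. (1) and the current operator. Its only effect is

$$
\hat\Delta_{\bf k}\to\zeta_{\bf k}\hat\Delta_{\bf k},\qquad V_{\bf kk'}\to\zeta_{\bf k}\zeta_{\bf k'}V_{\bf kk'} . \tag{2}
$$

It maps the equilibrium states of the two systems, and their time evolution, onto each other. Their uniform optical responses therefore agree to all orders.

Now choose $\zeta_{\bf k}={\rm sgn}(\cos k_x-\cos k_y)$. The new interaction is still invariant under $C_{4v}$, but a $B_1$ gap has become an $A_1$ gap, triplet admixture included. The new gap has cusps on the zone diagonals, and is smooth if pairing is confined to pockets away from them.

Thus every $d_{x^2-y^2}$ model of the form (1) has an optically identical $s$-wave partner. In particular, the singlet-triplet product of Ref. [5] is taken at a single ${\bf k}$ and is unchanged by Eq. (2). To distinguish the partners, we bring in an interaction whose form is known independently, the on-site Coulomb repulsion.

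**(ii) The selection rule.** Let $H_s$ describe the conduction electrons, with arbitrary interactions and spin-orbit coupling. Below them lies a filled band with one Kramers doublet $b_{{\bf R}\sigma}$ in each of the $L$ unit cells:

$$
H_i=\sum_{{\bf R}\sigma}(E_0+\sigma h_i)(1-n_{{\bf R}\sigma})+U\sum_{\bf R}(1-n_{{\bf R}\uparrow})(1-n_{{\bf R}\downarrow}). \tag{3}
$$

The spin $\sigma=\pm1$ is quantized along the field, and $h_i$ is the Zeeman energy of this band.

The full Hamiltonian is $H=H_s+H_i+H_1$. The term $H_1$ conserves the electron number and respects the symmetry of the surface, and is otherwise arbitrary. It may contain hybridization, dispersion of the filled band, hole-electron interactions, Auger decay and phonons.

Let $|\Phi_N\rangle$ and $|\Phi_{N+2}\rangle$ be the ground states of $H_s$ with $N$ (even) and $N+2$ electrons, each multiplied by the filled band. We choose the chemical potential so that both have zero energy. For $H_1=0$ the state

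$$
|X\rangle=B^\dagger|\Phi_{N+2}\rangle,\qquad B^\dagger=L^{-1/2}\sum_{\bf R}b_{{\bf R}\uparrow}b_{{\bf R}\downarrow}, \tag{4}
$$

is an eigenstate with energy $\Omega=2E_0+U$. It has the same total charge as $|\Phi_N\rangle$, so light can excite it. We call the corresponding resonance the *pair line*.

The operator $B^\dagger$ is invariant under the point group, whatever the orbital character of the doublet. To see this, choose at each site a basis of two time-reversed partners. A point-group operation carries one doublet into another with a unitary matrix $u$. Since the operation commutes with time reversal, $\sigma_yu^*\sigma_y=u$, which forces $\det u=1$. The product $b_\uparrow b_\downarrow$ is multiplied by $\det u$, so the sum in Eq. (4) is unchanged.

Suppose now that the sample has a mirror plane perpendicular to ${\bf h}$. The reflection $\hat M$ preserves both the axial vector ${\bf h}$ and the vector potential. It therefore commutes with $H$ at any field strength. We make two assumptions:

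1. The states $\Phi_N$ and $\Phi_{N+2}$ are nondegenerate, so that they have parities $p_N,\,p_{N+2}=\pm1$.
2. The ground state $|0\rangle$ of $H$ is nondegenerate and retains the parity $p_N$.

These assumptions exclude a spontaneous breaking of the mirror and a change of ground state caused by $H_1$.

For any two conduction-electron operators,

$$
\langle\Phi_N|\hat M\,c_ac_b\,\hat M^{-1}|\Phi_{N+2}\rangle=\eta\,\langle\Phi_N|c_ac_b|\Phi_{N+2}\rangle,\qquad \eta=p_Np_{N+2}. \tag{5}
$$

Hence $\eta$ is the mirror character of the order parameter. In mean-field theory it is the sign acquired by the whole gap matrix. Because $B^\dagger$ is even, the parity of $|X\rangle$ relative to $|0\rangle$ is $\eta$.

The light couples as $-{\bf P}\cdot{\bf E}$, with ${\bf P}$ measured from its ground-state value. Second-order perturbation theory [18] gives the SHG susceptibility per cell,

$$
\chi_{\alpha\beta\gamma}(\omega)=\sum_n\frac{(D^n_\alpha)^*\,T^n_{\beta\gamma}}{{\cal E}_n-2\omega-i0}+\dots, \tag{6}
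$$

$$
D^n_\alpha=\frac{\langle n|P_\alpha|0\rangle}{\sqrt L},\qquad
T^n_{\beta\gamma}=\frac{\langle n|P_\beta(H-\omega-i0)^{-1}P_\gamma|0\rangle+(\beta\leftrightarrow\gamma)}{2\sqrt L}. \tag{7}
$$

Energies are measured from $|0\rangle$. The omitted terms have no two-photon resonance at positive $\omega$.

Choose the eigenstates $|n\rangle$ to have definite parity. The term $H_1$ can shift $|X\rangle$, broaden it or produce satellites, but every eigenstate with $\langle n|X\rangle\ne0$ has relative parity $\eta$. Let $\mathsf M$ be the $3\times3$ reflection matrix. Inserting $\hat M^{-1}\hat M$ into Eq. (7) gives, for each of these eigenstates,

$$
{\bf D}^n=\eta\,\mathsf M\,{\bf D}^n,\qquad T^n=\eta\,\mathsf M\,T^n\,\mathsf M . \tag{8}
$$

Since $\mathsf M$ reverses only the component along ${\bf h}$, we have proved the central result:

> *The second-harmonic polarization at the pair line is perpendicular to the field if the order parameter is even under the mirror normal to the field. It is parallel to the field if the order parameter is odd.*

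Each group $C_{nv}$ is generated by at most two mirrors. Two field directions therefore determine any one-dimensional representation. Table I gives the result for $C_{4v}$.

**TABLE I.** Polarization of the pair line at a $C_{4v}$ surface. Columns 2 and 3 give the direction of emission relative to ${\bf h}$ and are exact. Columns 4 and 5 give the leading forms in weak fields. For $A_1$, the elements $D_z$ and $T_{zz}$ are also allowed at zero field.

| Order parameter | ${\bf h}\parallel[100]$ | ${\bf h}\parallel[110]$ | $(D_x,D_y)$ | $T_{\beta\gamma}E_\beta E_\gamma$ |
|---|---|---|---|---|
| $A_1$: $s$, $s_{x^2+y^2}$ | $\perp$ | $\perp$ | $(-h_y,h_x)$ | $E_x^2+E_y^2$ |
| $B_1$: $d_{x^2-y^2}$ | $\perp$ | $\parallel$ | $(h_y,h_x)$ | $E_x^2-E_y^2$ |
| $B_2$: $d_{xy}$ | $\parallel$ | $\perp$ | $(h_x,-h_y)$ | $E_xE_y$ |
| $A_2$: $g_{xy(x^2-y^2)}$ | $\parallel$ | $\parallel$ | $(h_x,h_y)$ | $E_z\,{\bf h}\cdot{\bf E}$ |

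To obtain the last two columns, apply the same argument to all operations $R$ of $C_{4v}$. For a level that is nondegenerate at zero field this gives ${\bf D}(R{\bf h})=\eta(R)\,R\,{\bf D}({\bf h})$, and the corresponding relation for $T$. The twofold rotation removes the in-plane part of ${\bf D}$ at ${\bf h}=0$.

At first order, ${\bf D}$ is a linear map of the polar vector $\hat{\bf z}\times{\bf h}$. The identity, ${\rm diag}(1,-1)$, the exchange of $x$ and $y$, and the rotation by $90^\circ$ belong to $A_1$, $B_1$, $B_2$ and $A_2$, respectively. This gives column 4. Column 5 lists the quadratic forms of each representation. For $A_2$ the first such form is linear in ${\bf h}$.

**(iii) The strength of the line.** A selection rule is useful only if the allowed signal is nonzero. We calculate it for a single conduction band, with $H_1$ a weak hybridization $W$. Define

$$
Y[f]=\sum_{{\bf k}\sigma}f({\bf k}+{\bf q})\,c^\dagger_{{\bf k}\sigma}b_{{\bf k}\sigma}, \tag{9}
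$$

where ${\bf q}\propto\hat{\bf z}\times{\bf h}$ is the momentum shift due to the vector potential at the surface. Then $W=Y[w]+{\rm h.c.}$, and the interband part of $P_\alpha$ is $Y[m_\alpha]+{\rm h.c.}$

Creating and removing two holes takes four interband vertices. The photons supply three, so the line first appears at order $w$. Intraband dipoles conserve the hole number and do not contribute at this order.

Write $H_0=H_s+H_i$ and $\langle\cdots\rangle_{\bf k}=L^{-1}\sum_{\bf k}\cdots$. In the filled band,

$$
\langle B\,b_{{\bf k}'\sigma'}b_{{\bf k}\sigma}\rangle=-\sigma L^{-1/2}\,\delta_{{\bf k}',-{\bf k}}\,\delta_{\sigma',-\sigma}.
$$

Moving one $b$ past one $c^\dagger$ supplies a second minus sign. Therefore

$$
L^{-1/2}\langle X|Y[f](H_0-z)^{-1}Y[f']|\Phi_N\rangle=\big\langle f({\bf q}-{\bf k})\,f'({\bf q}+{\bf k})\,{\cal F}_{\bf k}(z-E_0)\big\rangle_{\bf k}, \tag{10}
$$

where

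$$
{\cal F}_{\bf k}(x)=\sum_\sigma\sigma\,\langle\Phi_{N+2}|c^\dagger_{-{\bf k},-\sigma}(H_s+\sigma h_i-x)^{-1}c^\dagger_{{\bf k}\sigma}|\Phi_N\rangle \tag{11}
$$

is an anomalous propagator of the interacting superconductor.

The two-photon amplitude follows by setting $z=\Omega/2$. For the one-photon amplitude we use the first-order states $|\Phi_N\rangle-H_0^{-1}W|\Phi_N\rangle$ and $\langle X|-\langle X|W(H_0-\Omega)^{-1}$. The results are

$$
T_{\beta\gamma}=\tfrac12\big\langle m_\beta({\bf q}-{\bf k})\,m_\gamma({\bf q}+{\bf k})\,{\cal F}_{\bf k}(U/2)\big\rangle_{\bf k}+(\beta\leftrightarrow\gamma), \tag{12}
$$

$$
D_\alpha=-\big\langle m_\alpha({\bf q}-{\bf k})\,w({\bf q}+{\bf k})\,{\cal F}_{\bf k}(-E_0)+w({\bf q}-{\bf k})\,m_\alpha({\bf q}+{\bf k})\,{\cal F}_{\bf k}(E_0+U)\big\rangle_{\bf k}. \tag{13}
$$

They hold for any $H_s$ for which these resolvents exist. The residue $D_\alpha^*T_{\beta\gamma}$ is a product of two separate momentum sums, each linear in the pair amplitude. The overall phase of the condensate cancels, while the relative signs at different momenta survive.

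We now evaluate ${\cal F}$ in BCS theory. In the basis $(c_{{\bf k}\uparrow},c_{{\bf k}\downarrow},c^\dagger_{-{\bf k}\downarrow},-c^\dagger_{-{\bf k}\uparrow})$,

$$
{\cal H}_{\bf k}=\begin{pmatrix}\epsilon_{{\bf k}+{\bf q}}-{\bf h}\cdot\boldsymbol\sigma&\psi_{\bf k}+d_{\bf k}\,\hat{\bf g}\cdot\boldsymbol\sigma\\ \psi_{\bf k}+d_{\bf k}\,\hat{\bf g}\cdot\boldsymbol\sigma&-\epsilon_{{\bf k}-{\bf q}}-{\bf h}\cdot\boldsymbol\sigma\end{pmatrix},\qquad \epsilon_{\bf k}=\xi_{\bf k}+{\bf g}_{\bf k}\cdot\boldsymbol\sigma . \tag{14}
$$

Here ${\bf g}_{\bf k}$ is an in-plane Rashba vector with direction $\hat{\bf g}$. The real functions $\psi_{\bf k}$ and $d_{\bf k}$ are the singlet and triplet amplitudes. Equation (11) becomes the spin trace

$$
{\cal F}_{\bf k}(x)=\sum_\sigma\big[\Theta({\cal H}_{\bf k})\,({\cal H}_{\bf k}+\sigma h_i-x)^{-1}\big]_{2\sigma,1\sigma},
$$

where 1 and 2 label the particle and hole blocks.

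At zero field the helicity $\hat{\bf g}\cdot\boldsymbol\sigma=\nu=\pm1$ is conserved. Define

$$
\xi_\nu=\xi+\nu|{\bf g}|,\quad \Delta_\nu=\psi+\nu d,\quad E_\nu=(\xi_\nu^2+\Delta_\nu^2)^{1/2},\quad \phi_\nu=\Delta_\nu/2E_\nu .
$$

To first order, the field adds ${\bf q}\cdot\nabla\epsilon-{\bf h}\cdot\boldsymbol\sigma$ to both diagonal blocks. The part that anticommutes with $\hat{\bf g}\cdot\boldsymbol\sigma$ drops out of the trace. The remainder shifts the energies and leaves the eigenvectors unchanged. The Zeeman energy of the hole adds $\nu\,{\bf h}_i\cdot\hat{\bf g}$ to the denominator. To this order,

$$
{\cal F}_{\bf k}(x)=\sum_\nu\frac{\phi_\nu}{E_\nu+\delta_\nu-x},\qquad \delta_\nu={\bf q}\cdot\nabla\xi_\nu-\nu\,({\bf h}-{\bf h}_i)\cdot\hat{\bf g}. \tag{15}
$$

Self-consistency does not alter Eq. (15). A first-order change of the gap must be odd under the twofold rotation. It is therefore a triplet proportional to $\sigma_z$, which anticommutes with $\hat{\bf g}\cdot\boldsymbol\sigma$ and drops out.

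Linear point nodes are also harmless. The difference quotient of ${\cal F}$ with respect to the field is bounded by a constant times $1/\min_\nu E_\nu$, which is integrable in two dimensions. The expansion may therefore be integrated over ${\bf k}$, with a remainder $o(h)$.

For two orbitals of equal symmetry on a square lattice we take an on-site hybridization $w$ and nearest-neighbor dipoles $m_\alpha=im\sin k_\alpha$, with $\alpha=x,y$. We require $U>2E_{\max}$, where $E_{\max}$ is the largest quasiparticle energy, so that no intermediate state is resonant. Define

$$
r^\pm_\nu=\frac1{E_0+E_\nu}\pm\frac1{E_0+U-E_\nu}.
$$

Insert Eq. (15) into Eqs. (12) and (13), and note that $\delta_\nu$ is odd in ${\bf k}$ while $\phi_\nu$ and $E_\nu$ are even. To leading order in the field,

$$
T_{\beta\gamma}=-2m^2\sum_\nu\Big\langle\frac{\phi_\nu\sin k_\beta\sin k_\gamma}{U-2E_\nu}\Big\rangle_{\bf k}, \tag{16}
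$$

$$
D_\alpha=-imw\sum_\nu\big\langle\phi_\nu\,r^-_\nu\,\big(q_\alpha\cos k_\alpha+r^+_\nu\,\delta_\nu\sin k_\alpha\big)\big\rangle_{\bf k}. \tag{17}
$$

## III. RESULTS

We first describe the measurement. Take normal incidence, light polarized along [100], and the field along [110]. The twofold rotation forbids SHG in this geometry at zero field. In the field there is a nonresonant background in both output polarizations. The pair line, at $2\omega\simeq\Omega$, appears only in the $[1\bar10]$ polarization for any $s$-wave state, and only in the $[110]$ polarization for $d_{x^2-y^2}$ pairing.

These two directions are also eigenpolarizations of linear propagation, so Fresnel factors and birefringence cannot mix them. Only the diagonal mirror is needed, and an orthorhombic distortion along the diagonals does no harm.

In the geometry of Ref. [5], with ${\bf h}\parallel x$, the resonant parts obey, to first order in the field,

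$$
\chi_{yxx}=+\chi_{yyy}\quad(A_1),\qquad\qquad \chi_{yxx}=-\chi_{yyy},\quad\chi_{yzz}=0\quad(B_1). \tag{18}
$$

If a weak field is rotated in the plane, the emitted polarization turns with it for $A_1$ and against it for $B_1$.

Equation (17) contains two mechanisms. The Zeeman term requires different $g$ factors in the two bands and a difference between the two helicities. For vanishing band splitting and small $d$, it gives a residue proportional to one momentum sum over the singlet amplitude times another over the triplet amplitude. This is the counterpart of the interference found in Ref. [5]. The term in ${\bf q}$ comes from the Meissner current and needs no spin-orbit coupling at all.

We now prove that the allowed signals do not vanish. Set ${\bf g}=0$ and $d=0$, and write

$$
\lambda_\pm=\cos k_x\pm\cos k_y,\qquad \lambda_0=\sin^2k_x+\sin^2k_y,\qquad \xi=-2t\lambda_+-\mu .
$$

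Assume $t>0$, $-4t<\mu<0$, $E_0>8t$ and $U>4E_{\max}$. The functions

$$
F_1=\frac1{E(U-2E)},\qquad F_2=\frac{r^-}{E},\qquad F_3=\frac{r^+r^-}{E}
$$

are then positive and strictly decreasing for $0<E\le E_{\max}$. Equations (16) and (17) take the form

$$
T_{\beta\gamma}=-2m^2\langle\psi F_1\sin k_\beta\sin k_\gamma\rangle_{\bf k},\qquad D_\alpha=-imw\sum_\beta C_{\alpha\beta}\,q_\beta,
$$

$$
C_{\alpha\beta}=\big\langle\psi\,\big(\delta_{\alpha\beta}F_2\cos k_\alpha+2tF_3\sin k_\alpha\sin k_\beta\big)\big\rangle_{\bf k}. \tag{19}
$$

We need one inequality. The shift ${\bf k}\to{\bf k}+(\pi,\pi)$ reverses $\lambda_+$ and preserves $|\psi|$ for all gaps considered below. Since $\mu<0$, the point of each such pair with $\lambda_+>0$ has the smaller $|\xi|$, and hence the smaller $E$. Combining the two points gives

$$
\langle\lambda_+\,y_{\bf k}\,F_j\rangle_{\bf k}>0 \tag{20}
$$

for any shift-invariant weight $y_{\bf k}$ that is positive almost everywhere. In the following, $\Delta_0>0$.

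For the isotropic $s$-wave, $\psi=\Delta_0$, and for the nodal $s$-wave, $\psi=\Delta_0|\lambda_-|$,

$$
T_{xx}=T_{yy}=-m^2\langle\psi\lambda_0F_1\rangle_{\bf k}<0,\qquad
C_{xx}=C_{yy}=\tfrac12\langle\psi(\lambda_+F_2+2t\lambda_0F_3)\rangle_{\bf k}>0. \tag{21}
$$

The last inequality uses Eq. (20) with $y=\psi$.

For the $s_{x^2+y^2}$-wave, $\psi=\Delta_0\lambda_+$, Eq. (20) with $y=\lambda_0$ gives

$$
T_{xx}=T_{yy}=-m^2\Delta_0\langle\lambda_+\lambda_0F_1\rangle_{\bf k}<0,\qquad
C_{xx}=C_{yy}=\tfrac12\Delta_0\langle\lambda_+^2F_2+2t\lambda_+\lambda_0F_3\rangle_{\bf k}>0. \tag{22}
$$

For the $d_{x^2-y^2}$-wave, $\psi=\Delta_0\lambda_-$, the identity $\sin^2k_x-\sin^2k_y=-\lambda_+\lambda_-$ gives

$$
T_{xx}=-T_{yy}=m^2\Delta_0\langle\lambda_+\lambda_-^2F_1\rangle_{\bf k}>0,\qquad
C_{xx}=-C_{yy}=\tfrac12\Delta_0\langle\lambda_-^2F_2\,(1-2t\lambda_+r^+)\rangle_{\bf k}>0. \tag{23}
$$

Here we used Eq. (20) with $y=\lambda_-^2$, and the bound $2t\lambda_+r^+<8t/E_0<1$. In all of these cases the off-diagonal elements vanish by symmetry.

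For the $d_{xy}$-wave, $\psi=\Delta_0\sin k_x\sin k_y$, the diagonal elements vanish and

$$
T_{xy}=-2m^2\Delta_0\langle F_1\sin^2k_x\sin^2k_y\rangle_{\bf k}<0,\qquad
C_{xy}=C_{yx}=2t\Delta_0\langle F_3\sin^2k_x\sin^2k_y\rangle_{\bf k}>0. \tag{24}
$$

With ${\bf q}\propto(-h_y,h_x)$, Eqs. (21)–(24) reproduce the first three rows of Table I with nonzero coefficients. By continuity, the coefficients remain nonzero for weak spin-orbit coupling and triplet admixture. We have not evaluated the $A_2$ signal, which is of second order in the field.

The gaps $\Delta_0\lambda_-$ and $\Delta_0|\lambda_-|$ are partners under Eq. (2). They have the same quasiparticle spectrum, and no uniform optical response of the model (1) separates them. For ${\bf h}\parallel[110]$, both have a nonzero pair line, and the two lines have orthogonal polarizations.

The line is spectrally distinct. At the order considered, states with holes on different sites lie below $2E_0+2E_{\max}<\Omega$. The other states with both holes on one site contain two quasiparticles. For a full gap they begin at $\Omega+2E_{\min}$.

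For point nodes this sideband reaches down to the line, but with little weight. Its matrix elements are of order $L^{-1/2}$, and the fraction of the zone with $E<\varepsilon$ is $O(\varepsilon^2)$. The sideband weight per cell within $\varepsilon$ of the line is therefore $O(\varepsilon^4)$, where $\varepsilon$ is to be increased by the field-induced shift $\max|\delta_\nu|$. The line itself has finite weight and disappears with the condensate.

To indicate its size, let $E_0$ and $U$ be large compared with the bandwidth, and give the line a half width $\Gamma$. For $A_1$ and $B_1$ states the peak value is then

$$
|\chi|\simeq\frac{2\,|m^3w\,q\,f_1f_2|}{\Gamma\,E_0(E_0+U)},\qquad
f_1=\Big\langle\frac{\psi\cos k_x}{E}\Big\rangle_{\bf k},\quad f_2=\Big\langle\frac{\psi\sin^2k_x}{E}\Big\rangle_{\bf k}. \tag{25}
$$

A field of 10 mT, a penetration depth of 200 nm and a lattice constant of 0.4 nm give $q\approx10^{-3}$. As illustrative inputs, take $w=0.2$ eV, $\Gamma=10$ meV, $U=E_0$, $f_1=0.1$ and $f_2=0.02$. The peak is then about $4\times10^{-5}$ of the ordinary nonresonant scale $m^3/E_0^2$. For comparison, Ref. [5] estimates a relative size of $2.7\times10^{-6}$ for the normal-state Kerr term at 9 T. Our figure is an order-of-magnitude estimate and not a prediction for a specific compound.

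The main practical requirement is a two-hole level narrower than the superconducting gap. The two-quasiparticle sideband contains both parities, and a broader line would merge with it. Two-hole satellites in transition-metal compounds are often much broader than this. A weakly coupled filled orbital in an ordered overlayer or spacer layer may therefore be needed, and we have not identified a particular material. The level must also be a single doublet per cell, since degenerate orbitals support additional two-hole states of other symmetries. Disorder that breaks the mirror will let some intensity into the forbidden polarization.

In conclusion, the nonlinear magneto-optical response contains a resonance that adds exactly one pair to the condensate. Its polarization relative to an in-plane field measures the mirror character of the order parameter. The rule is exact under the two assumptions of Sec. II, and the signal is nonzero in an explicit model treated to first order in the hybridization. This provides the distinction between $s_{x^2+y^2}$ and $d_{x^2-y^2}$ pairing that was missing in Ref. [5], without a junction and without knowledge of the gap anisotropy or the pairing interaction.

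## References

[1] D. J. Van Harlingen, Rev. Mod. Phys. **67**, 515 (1995); C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. **72**, 969 (2000).

[2] P. Marra, S. Sykora, K. Wohlfeld, and J. van den Brink, Phys. Rev. Lett. **110**, 117005 (2013).

[3] F. Mahmood, T. Devereaux, P. Abbamonte, and D. K. Morr, arXiv:2108.04260; T. P. Devereaux *et al.*, arXiv:2308.06638.

[4] H. Amir *et al.*, arXiv:2611.09857.

[5] J. Schmalian and W. Hübner, arXiv:cond-mat/9508141.

[6] T. Xu, T. Morimoto, and J. E. Moore, arXiv:1908.10476; H. Watanabe, A. Daido, and Y. Yanase, arXiv:2109.14866; H. Tanaka, H. Watanabe, and Y. Yanase, arXiv:2205.14445.

[7] H. Tanaka, H. Watanabe, and Y. Yanase, arXiv:2403.00494.

[8] S. Nakamura, K. Katsumi, H. Terai, and R. Shimano, Phys. Rev. Lett. **125**, 097004 (2020); L. Huang and J. Wang, arXiv:2309.14077.

[9] J. Ahn and N. Nagaosa, arXiv:2108.04846; S. Lu, X. Yang, and Y.-M. Lu, arXiv:2406.14523.

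[10] L. Schwarz *et al.*, Nat. Commun. **11**, 287 (2020); A. Steineman, S. Awelewa, and M. Dzero, arXiv:2606.26909.

[11] Y. Yamazaki and T. Morimoto, arXiv:2602.05607.

[12] M. Cini, Solid State Commun. **24**, 681 (1977); G. A. Sawatzky, Phys. Rev. Lett. **39**, 504 (1977).

[13] G. Potel *et al.*, arXiv:1304.2569.

[14] G. B. Partridge *et al.*, Phys. Rev. Lett. **95**, 020404 (2005).

[15] I. Suemune *et al.*, Jpn. J. Appl. Phys. **45**, 9264 (2006); A. Hayat, H.-Y. Kee, K. S. Burch, and A. M. Steinberg, Phys. Rev. B **89**, 094508 (2014); R. Marjieh, E. Sabag, and A. Hayat, New J. Phys. **18**, 023019 (2016).

[16] P. Recher, Yu. V. Nazarov, and L. P. Kouwenhoven, Phys. Rev. Lett. **104**, 156802 (2010).

[17] D. J. Scalapino and S. A. Trugman, Philos. Mag. B **74**, 607 (1996).

[18] B. J. Orr and J. F. Ward, Mol. Phys. **20**, 513 (1971).
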